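\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Curvature and unbalanced gyroscopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Levi showed that a symmetric disk, spinning while tangent to a surface, moves like a charge in a magnetic field equal to the Gaussian curvature. We remove the assumptions of symmetry and balance. Every small rigid body, at every rate of spin, obeys a Lorentz equation up to an error quadratic in its size. \emph{The magnetic field is always the Gaussian curvature, and imbalance adds an electric field, whose leading term is a multiple of the gradient of the mean curvature.} We determine the bodies with no electric field. We also bound the drift of the charge for all time, and show that the growth rate in this bound is optimal for every body that is not a symmetric top. Finally, we find the law of motion of a small geodesic dumbbell in any dimension.
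\end{abstract}

\maketitle

\section{Introduction}

A wheel can differ from a symmetric top in three ways. Its center of mass can lie off the axle, the axle can fail to be a principal direction of inertia, and the moments of inertia about different diameters can be unequal. Suppose that one point of the axle slides freely on a surface, and that the axle is held normal to the surface. For a wheel with none of these defects, Cox and Levi \cite{CL} proved that the axial angular momentum $L$ is conserved, and that the spin acts on the center as the magnetic force $LKJv$. Here $K$ is the Gaussian curvature, $v$ is the velocity and $J$ is the quarter turn of the tangent plane.

Their proof rests on the fact that the angle of rotation is a cyclic variable, and each of the three defects destroys this. The resulting forces need not be small for a small wheel. If the wheel has unit mass and size $\e$, and $L$ is of order one, then it turns at a rate of order $\e^{-2}$, and imbalance produces oscillating forces far larger than the magnetic one.

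\vskip 0.1 in
\noindent{\bf The main result} is that a simple law holds nevertheless. The center of mass of an arbitrary body of size $\e$ moves, up to an error $O(\e^2)$, under the force
\begin{equation}\label{eq:main}
 F=LKJv-L^2\nabla W ,
\end{equation}
where $W$ is a function on the surface. Apart from a term of order $\e$, it is an explicit linear combination of $H/\e$, $H^2$ and $K$, where $H$ is the mean curvature. The mass distribution enters only through $W$. The estimate is uniform over all motions, and the exponent $2$ is optimal.

The charge $L$ is no longer constant. We prove that, in natural units, it changes by $O(\e^2(1+|t|)^\delta)$ in time $t$, for every $\delta>0$ and all $t$. If the body has any one of the three defects, then no single function growing more slowly than all powers can replace $(1+|t|)^\delta$.
\vskip 0.1 in

Section~\ref{sec:results} contains the precise statements. The equations of motion are derived in Section~\ref{sec:motion}, and the drift of the charge is studied in Section~\ref{sec:charge}. Section~\ref{sec:heuristic} explains informally where $W$ comes from. Section~\ref{sec:dumbbell} treats the geodesic dumbbell, the problem from which the disk arose as a simplification \cite[Remark~2]{CL}. It too feels an electric force.

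\begin{rem}
Yang and Khesin \cite{YK} rederived the theorem of \cite{CL} by symplectic reduction. They also explained why averaging over a circle bundle leads to a magnetic term and an amended potential; see also \cite{CL2}. Averaging our kinetic energy over the angle of rotation gives a constant amended potential, so $W$ cannot be read off in this way. One must first find the right circles to average over, which is the content of Section~\ref{sec:motion}. Other relatives of the disk are the infinitesimal test bodies of \cite{SG} and the nonholonomic spin-geodesic systems of \cite{FH}.
\end{rem}

\begin{rem}
The construction of an adiabatic invariant to all orders, used in Section~\ref{sec:charge}, is classical \cite{K}. So is its use to prove the stability of fast motions under time-dependent forcing \cite{GZ,B}. The point here is to make the estimate uniform in the size, the spin and the time.
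\end{rem}

\section{Results}\label{sec:results}

We first describe the body and its kinetic energy. We then state the equations of motion, the estimate for the charge, and their consequences.

\subsection{Classical formulation}
Throughout, a \emph{surface} is a complete oriented surface $\Sigma$ immersed in $\mathbb R^3$, with unit normal $\bn$, such that the shape operator $A=-d\bn$ and each of its covariant derivatives are bounded. Every smooth closed oriented surface in $\mathbb R^3$ qualifies. We have $H=\frac12\tr A$ and $K=\det A$.

A position of the body is a point $(x,u)$ of the unit tangent bundle $Q$. The frame $(u,Ju)$ identifies $\mathbb R^2$ with $T_x\Sigma$. The mass distribution is a compactly supported probability measure $\mu$ on $\mathbb R^2\times\mathbb R$, and the particle labeled $(\xi,\zeta)$ is located at $x+\e(\xi+\zeta\bn)$. We assume that $\int\zeta\,d\mu=0$. This is no restriction for small $\e$: moving the point $x$ along the axle replaces $\Sigma$ by a parallel surface, and our constants depend on $\Sigma$ only through the bounds on $A$ and its derivatives. Put
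\[
 \bc=\int\xi\,d\mu,\quad \bd=\int\zeta\,\xi\,d\mu,\quad I=\int|\xi-\bc|^2d\mu,\quad
 B=\int\big((\xi-\bc)\otimes(\xi-\bc)+\zeta^2\,\mathrm{Id}\big)d\mu .
\]
We assume $I>0$, which excludes only a needle parallel to the axle. The center of mass is $z=x+\e\bc$. The body is \emph{balanced} if $\bc=\bd=0$. It is a \emph{symmetric top} if in addition $B$ is a multiple of the identity.

Let $v=\dot x$, and define the axial angular velocity $\omega$ by $D_tu=\omega Ju$, where $D_t$ is the covariant derivative. The particle $(\xi,\zeta)$ has velocity $v+\e(\omega J\xi+\ip{Av}{\xi}\bn-\zeta Av)$, so the kinetic energy $E$ is given by
\begin{equation}\label{eq:E}
 2E=|v+\e\omega J\bc|^2+\e^2\big(\ip{Av}{\bc}^2+I\omega^2-2\omega\ip{Av}{J\bd}+\ip{BAv}{Av}\big).
\end{equation}
A \emph{motion} is a solution of the Euler--Lagrange equations of $E$. Three numbers attached to the body will appear:
\begin{equation}\label{eq:a}
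\begin{gathered}
 a_0=\ip{\bc}{\bd},\qquad a_1=\ip{BJ\bc}{J\bc}-I|\bc|^2-|\bd|^2,\\
 a_2=\tfrac12|\bc|^2\big(|\bc|^2+\tr B+2I-|\bd|^2/I\big)-|\bd|^2 .
\end{gathered}
\end{equation}
For a function of $x$, $u$ and further tangent vectors, $\nabla$ denotes the gradient in $x$ with all the vectors parallel transported. The subscript $\theta$ denotes the derivative as $u$ rotates, with $x$ and the other vectors fixed. Note that $\bc$, $\bd$ and $B$ rotate with $u$.

\begin{theorem}\label{thm:main}
Given a body and a surface, there is $\e_0>0$ such that the following holds for $0<\e\le\e_0$. One can assign to each position a point $y\in\Sigma$, and to each position and velocity a momentum $p\in T_y\Sigma$ and a charge $L$, both linear in the velocity, so that
\begin{equation}\label{eq:physical}
 y=z+O(\e^2),\qquad L=\e^2I\omega+O(\e|L|+\e^3|p|),
\end{equation}
and every motion satisfies, with $\rho=|p|+|L|$,
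\begin{equation}\label{eq:lorentz}
 \dot y=p+O(\e^2\rho),\qquad D_tp=LKJ\dot y-L^2\nabla W+O(\e^2\rho^2),\qquad \dot L=O(\e^2\rho^2).
\end{equation}
The implied constants are independent of $\e$, of the motion and of time. The potential $W$ is a function on $\Sigma$, and
\begin{equation}\label{eq:W}
 W=-\frac{a_0}{\e I^2}\,H+\frac{2a_0^2}{I^3}\,H^2-\frac{a_1H^2+a_2(H^2-K)}{2I^2}+O(\e)
\end{equation}
in every $C^k$ norm.

If the body is balanced, then $y=x$, $L=\e^2I\omega$ and $W=0$. In that case, for a body of any size,
\begin{equation}\label{eq:exact}
 D_tT_{\dot x}-\nabla T=LKJ\dot x,\qquad \dot L=T_\theta,\qquad\text{where}\quad
 T=\tfrac12|\dot x|^2+\tfrac12\e^2\ip{BA\dot x}{A\dot x}.
\end{equation}
\end{theorem}

For a symmetric top $T_\theta=0$, and \eqref{eq:exact} is Theorem~1 of \cite{CL}.

\subsection{The drift of the charge}
Since $W=O(s^2)$, where $s=(1+|a_0|/\e)^{1/2}$, the natural unit of speed for a motion is
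\[
 \sigma=|p(0)|+s|L(0)|.
\]
Let $h=\frac12|p|^2+L^2W$ be the energy of the charged particle.

\begin{theorem}\label{thm:charge}
{\rm(a)} For each $\delta>0$ there is a constant $C_\delta$ such that, for all $\e\le\e_0$, all motions and all $t\in\mathbb R$,
\[
 |L(t)-L(0)|\le C_\delta\,\e^2\sigma(1+\sigma|t|)^\delta,\qquad
 |h(t)-h(0)|\le C_\delta\,\e^2\sigma^2(1+\sigma|t|)^\delta .
\]
{\rm(b)} Suppose the body is not a symmetric top. Let $\Lambda$ be a positive continuous function on $[0,\infty)$ that is $O(t^\delta)$ at infinity for every $\delta>0$. Then there is a surface on which no estimate of the form
\begin{equation}\label{eq:false}
 |L(t)-L(0)|\le C\e^2\sigma\Lambda(\sigma|t|)
\end{equation}
holds for all motions, all $t$ and all small $\e$.
\end{theorem}

Taking $\Lambda=1$ gives a converse to the conservation law of \cite{CL}: the symmetric tops are the only bodies whose charge, on every surface, stays forever within $O(\e^2\sigma)$ of its initial value. The surfaces constructed for (b) are not compact, and we do not know whether they can be taken closed.

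\subsection{An application: the purely magnetic bodies}
The two theorems together give a closed equation for the center of mass.

\begin{corollary}\label{cor:orbit}
Given a motion, put $L_0=L(0)$ and let $\gamma$ solve
\begin{equation}\label{eq:closed}
 D_t\dot\gamma=L_0KJ\dot\gamma-L_0^2\nabla W,\qquad \gamma(0)=y(0),\quad\dot\gamma(0)=\dot y(0).
\end{equation}
For each $\tau>0$ we have $|z(t)-\gamma(t)|\le C_\tau\e^2$ whenever $\sigma|t|\le\tau$, with $C_\tau$ independent of $\e$ and of the motion. The exponent $2$ cannot be increased.
\end{corollary}

Call a body \emph{purely magnetic} if, on every surface, this remains true when $W$ is deleted from \eqref{eq:closed} and $C_\tau\e^2$ is replaced by a quantity tending to zero with $\e$.

\begin{corollary}\label{cor:magnetic}
A body is purely magnetic if and only if $a_0=a_1=a_2=0$.
\end{corollary}

All balanced bodies are purely magnetic, but they are not the only ones. Take a solid ellipsoid with center $(1,0,0)$ and covariance matrix
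\[
 \begin{pmatrix}1&0&0\\0&1&\sqrt{18}\\0&\sqrt{18}&19\end{pmatrix}.
\]
Then $\bc=(1,0)$, $\bd=(0,\sqrt{18})$, $I=2$ and $B=20\,\mathrm{Id}$, and all three numbers in \eqref{eq:a} vanish.

\subsection{Intrinsic formulation: the geodesic dumbbell}
Let $M$ be a closed Riemannian manifold of dimension $n\ge2$. Its curvature tensor $R$ has the sign for which $\ip{R(\eta,u)u}{\eta}$ is the sectional curvature when $u,\eta$ are orthonormal. Let $\mu$ now be a compactly supported probability measure on $\mathbb R$ with moments $m_k$, where $m_1=0$ and $m_2>0$. In the position $(x,u)$, the particle labeled $r$ is located at $\exp_x(\e ru)$.

Let $p$ and $\pi\perp u$ be the momenta conjugate to $\dot x$ and $D_tu$. The spin is the skew operator $S=\ip{u}{\cdot}\pi-\ip{\pi}{\cdot}u$. The operator $R_S=R(\pi,u)$ and the potential
\[
 V=\frac{m_4}{6m_2^2}\,\ip{R(\pi,u)u}{\pi}
\]
depend only on $x$ and $S$.

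\begin{theorem}\label{thm:dumbbell}
For small $\e$, every motion of the dumbbell satisfies, with $\rho=|p|+|\pi|$,
\begin{gather*}
 \dot x=p+O(\e\rho),\qquad D_tp=R_S\dot x-\nabla V+O(\e\rho^2),\\
 D_tS=\frac{m_4}{3m_2^2}\,[R_S,S]+O(\e\rho^2).
\end{gather*}
If $\mu$ is symmetric about $0$, then $\e$ may be replaced by $\e^2$ in the error terms.
\end{theorem}

On an oriented surface $S=LJ$ and $R_S=LKJ$. For two equal masses the force is therefore
\[
 LKJ\dot x-\tfrac16L^2\nabla K .
\]
The second term, which the disk does not feel, persists as $\e\to0$.

\begin{rem}
The term $R_S\dot x$ is the Riemannian form of the Mathisson--Papapetrou force \cite{P,SG}. The terms coming from $V$ are analogous to the quadrupole force and torque of general relativity \cite{D}.
\end{rem}

\section{The equations of motion: the rigid body}\label{sec:motion}

In this section we prove Theorem~\ref{thm:main}. We change variables in $Q$ so that the angle of rotation disappears from all the large terms of the energy. Only the positions are transformed, so the energy remains a quadratic form in the velocities. This is why the estimates hold for all motions at once.

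We write a covector on $Q$ as $(v,\omega)\mapsto\ip pv+L\omega$. The first lemma is the variational computation of \cite[Section~5]{CL}, carried out for an arbitrary Hamiltonian.

\begin{lemma}\label{lem:hamilton}
Hamilton's equations for a function $\cH(x,u,p,L)$ on $T^*Q$ are
\begin{equation}\label{eq:hamilton}
 \dot x=\cH_p,\qquad\omega=\cH_L,\qquad D_tp=LKJ\dot x-\nabla\cH,\qquad\dot L=-\cH_\theta .
\end{equation}
Consequently the Poisson bracket is
\begin{equation}\label{eq:bracket}
 \{F,G\}=F_\theta G_L-F_LG_\theta+\ip{\nabla F}{G_p}-\ip{F_p}{\nabla G}+LK\ip{F_p}{JG_p}.
\end{equation}
\end{lemma}

\begin{proof}
The solutions are the critical points of $\int(\ip p{\dot x}+L\omega-\cH)\,dt$. Varying $p$, varying $L$ and rotating $u$ give the first, second and fourth equations. Now displace $x$ along a field $\eta$, carrying $u$ and $p$ by parallel transport. The variation of $\omega=\ip{D_tu}{Ju}$ is $\ip{R(\eta,\dot x)u}{Ju}=K\ip{J\dot x}{\eta}$. Hence the integrand varies by $\ip p{D_t\eta}+\ip{LKJ\dot x-\nabla\cH}{\eta}$, and integration by parts gives the third equation. Formula \eqref{eq:bracket} follows from $\dot F=\{F,\cH\}$ and the chain rule.
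\end{proof}

Let $Z$ be the vector field on $Q$ that rotates $u$. For $\xi\in\mathbb R^2$ let $X_\xi$ be the horizontal lift of $\xi_1u+\xi_2Ju$. The structure equations of the surface read
\begin{equation}\label{eq:structure}
 [Z,X_\xi]=X_{J\xi},\qquad[X_\xi,X_\eta]=K\ip{J\xi}{\eta}Z .
\end{equation}
Call a tensor on $Q$, depending smoothly on $\e\ge0$, \emph{bounded} if its components in the frame $X_{(1,0)},X_{(0,1)},Z$ are bounded, and so is each of their derivatives along this frame and in $\e$. For tensors, $O(\e^j)$ will mean $\e^j$ times a bounded tensor. A bounded vector field $Y$ is complete, and pulling back by its time-one map $\exp Y$ preserves boundedness, by Gronwall's inequality. Thus Taylor's formula gives $(\exp\e^jY)^*=1+\e^j\cL_Y+\frac12\e^{2j}\cL_Y^2+\cdots$, with remainders in the above sense.

A bar denotes the mean over the flow of $Z$. If $\psi$ is bounded and $\bar\psi=0$, then $\varphi_\theta=\psi$ has a bounded solution with any prescribed bounded mean.

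We shall work with energies of the form
\begin{equation}\label{eq:form}
 2E=|v|^2+\e^2k,\qquad k=\Pi+2\omega b+w\omega^2,
\end{equation}
where $\Pi$ is quadratic in $v$, $b$ is linear in $v$, $w$ is a function on $Q$, and all three are bounded. The first change of variables moves the reference point next to the center of mass.

\begin{lemma}\label{lem:center}
The pullback of \eqref{eq:E} by $\Phi=\exp(-\e X_\bc)$ has the form \eqref{eq:form}, with
\begin{align*}
 \Pi&=\ip{A\bc}{\bc}\ip{Av}{v}+\ip{BAv}{Av}+O(\e),\\
 b&=-\ip{AJ\bd}{v}+\e b_1+O(\e^2),\qquad \bar b_1=\ip{\bc}{J\bd}\ip{\nabla H}{v},\\
 w&=I+\e w_1+\e^2w_2+O(\e^3),
\end{align*}
where $w_1=2\ip{AJ\bc}{J\bd}$ and
\[
 w_2=\ip{AJ\bc}{\bc}^2+\ip{BAJ\bc}{AJ\bc}-IK|\bc|^2-2\ip{(\nabla_\bc A)J\bc}{J\bd}.
\]
\end{lemma}

\begin{proof}
Represent $v$ and $A$ by their components in the frame $(u,Ju)$, in which $\bc$, $\bd$ and $B$ are constant. Write $\cL=\cL_{X_\bc}$ and $\beta=\ip{J\bc}{v}$. By \eqref{eq:structure},
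\[
 \cL v=\omega J\bc,\qquad\cL\omega=-K\beta,\qquad\cL^2\omega=-\nu,\quad\text{where }\ \nu=K|\bc|^2\omega+(X_\bc K)\beta .
\]
Therefore $\Phi^*A=A-\e\nabla_\bc A+O(\e^2)$, and
\begin{align*}
 \Phi^*v&=v-\e\omega J\bc-\tfrac12\e^2K\beta J\bc+O(\e^3),\\
 \Phi^*\omega&=\omega+\e K\beta-\tfrac12\e^2\nu+O(\e^3),\\
 \Phi^*(v+\e\omega J\bc)&=v+\tfrac12\e^2K\beta J\bc-\tfrac13\e^3\nu J\bc+O(\e^4).
\end{align*}
The last line uses $e^{-\e\cL}(1+\e\cL)=1-\frac12\e^2\cL^2+\frac13\e^3\cL^3+\cdots$. Substitute these into \eqref{eq:E}. The coefficient of $\omega^2$ gives $w$. The terms free of $\omega$ give $\Pi$, because
$K\beta^2+\ip{Av}{\bc}^2=\ip{A\bc}{\bc}\ip{Av}{v}$. The mixed terms give $b$, with
\[
 b_1=\ip{(\nabla_\bc A)J\bd}{v}+\big\langle(I-\tfrac13|\bc|^2)KJ\bc-\ip{AJ\bc}{\bc}A\bc-ABAJ\bc,\;v\big\rangle .
\]
A half turn of the body reverses $\bc$ and preserves $B$, so the second term has mean zero. By the Codazzi equation the first term equals $\ip{(\nabla_vA)\bc}{J\bd}$, whose mean is $\frac12\tr(\nabla_vA)\ip{\bc}{J\bd}$.
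\end{proof}

The fact that $\bar b_1$ is exact is the reason why the magnetic field has no correction of order $\e$.

\begin{lemma}\label{lem:normal}
There is a further diffeomorphism of $Q$, composed of time-one maps of vector fields that are $O(\e)$ and moving base points by $O(\e^2)$, after which \eqref{eq:form} holds with $b=O(\e^2)$, $w=\bar w+O(\e^4)$ and $\Pi=\Pi_0+O(\e)$, where
\begin{align}
 \bar w&=I+2\e a_0H+\e^2\big(a_1H^2+a_2(H^2-K)\big)+O(\e^3),\label{eq:wbar}\\
 \Pi_0(v)&=\ip{A\bc}{\bc}\ip{Av}{v}+\ip{BAv}{Av}+2\ip{(\nabla_vA)v}{\bd}.\label{eq:Pi}
\end{align}
\end{lemma}

\begin{proof}
We use two kinds of move. Write $g=|v|^2$. If $Y$ is the horizontal lift of a vector $U(x,u)\in T_x\Sigma$, then $[Z,Y]$ is the lift of $U_\theta$, and
\[
 \cL_Yg=2\ip{\nabla_vU}{v}+2\omega\ip{U_\theta}{v}.
\]
For $j\ge0$, the \emph{horizontal move} $\exp(\e^{j+2}Y)$ adds $\e^j\cL_Yg+O(\e^{j+2})$ to $k$. It therefore adds $\e^j\ip{U_\theta}{v}+O(\e^{j+2})$ to $b$, and $O(\e^{j+2})$ to $w$.

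For $j\ge1$, the \emph{vertical move} $\exp(\e^jfZ)$ preserves $g$. We have $\cL_{fZ}\omega=f_\theta\omega+\ip{\nabla f}{v}$ and $\cL_{fZ}\Pi=f\Pi_\theta$. Hence, once $b=O(\e)$, this move adds $2\e^jIf_\theta$ to $w$ and $\e^jI\ip{\nabla f}{v}$ to $b$, up to $O(\e^{j+1})$. It only reparametrizes each fiber of $Q$, so it preserves the length of the fiber, and with it the mean of $\sqrt w$.

Begin with the horizontal move with $j=0$ and $U=A\bd$. Since $U_\theta=AJ\bd$, it leaves $b=\e b_1+O(\e^2)$ and $\Pi=\Pi_0+O(\e)$. It adds $\e^2(\frac12\cL_Y^2g+\cL_Yk)(Z,Z)+O(\e^4)$ to $w$. For any symmetric bilinear form $\mathsf q$,
\[
 (\cL_Y\mathsf q)(Z,Z)=Y\big(\mathsf q(Z,Z)\big)+2\mathsf q([Z,Y],Z).
\]
Applying this to $\cL_Yg$ and to $k$ gives $\frac12(\cL_Y^2g)(Z,Z)=|AJ\bd|^2$ and $(\cL_Yk)(Z,Z)=-2|AJ\bd|^2+O(\e)$. So $w_1$ is unchanged, and $w_2$ becomes $\widetilde w_2=w_2-|AJ\bd|^2$.

Next make the vertical move with $j=1$, where $2If_\theta=\bar w_1-w_1$ and $\bar f=-\ip{\bc}{J\bd}H/I$. Now $w$ is independent of $\theta$ up to $O(\e^2)$. By Lemma~\ref{lem:center}, the term of order $\e$ in $b$ now has mean zero, and a horizontal move with $j=1$ removes it. Finally, vertical moves with $j=2$ and $j=3$ make $w$ independent of $\theta$ up to $O(\e^4)$, while keeping $b=O(\e^2)$. These four moves change $\Pi$ by $O(\e)$.

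They also change the mean of $\sqrt w$ by only $O(\e^3)$. Expanding the square root, we find that the final value of $\bar w$ is
\begin{equation}\label{eq:length}
 \Big(\,\overline{(I+\e w_1+\e^2\widetilde w_2)^{1/2}}\,\Big)^2+O(\e^3)
 =I+\e\bar w_1+\e^2\Big(\overline{\widetilde w_2}-\frac{\overline{(w_1-\bar w_1)^2}}{4I}\Big)+O(\e^3).
\end{equation}
To compute the means, put $\Delta=H^2-K$. In the frame of the body $A=H+\sqrt\Delta\,P$, where $P$ is a reflection whose axis turns uniformly with $\theta$. For fixed $\xi$, the vector $P\xi$ is uniformly distributed on the circle of radius $|\xi|$. Hence
\begin{gather*}
 \bar w_1=2a_0H,\qquad\overline{(w_1-\bar w_1)^2}=2\Delta|\bc|^2|\bd|^2,\qquad
 \overline{\ip{AJ\bc}{\bc}^2}=\tfrac12\Delta|\bc|^4,\\
 \overline{\ip{BAJ\bc}{AJ\bc}}=H^2\ip{BJ\bc}{J\bc}+\tfrac12\Delta|\bc|^2\tr B,\qquad
 \overline{|AJ\bd|^2}=(H^2+\Delta)|\bd|^2 .
\end{gather*}
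The last term of $w_2$ changes sign under a half turn, so its mean is zero. Substituting these values and $K=H^2-\Delta$ into \eqref{eq:length} gives \eqref{eq:wbar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y$ be the base point and $(p,L)$ the momenta in the new variables. Completing the square,
\[
 2E=\ip{\mathsf Gv}{v}+\e^2w(\omega+b/w)^2,\qquad\ip{\mathsf Gv}{v}=|v|^2+\e^2(\Pi-b^2/w).
\]
For small $\e$ the Hamiltonian is therefore, with $b$ regarded as a vector,
\begin{equation}\label{eq:Hexact}
 \cH=\tfrac12\big\langle\mathsf G^{-1}(p-Lb/w),\,p-Lb/w\big\rangle+\frac{L^2}{2\e^2w}.
\end{equation}
Define $W=\frac1{2\e^2}(1/\bar w-1/I)$. Then \eqref{eq:wbar} gives \eqref{eq:W}, and Lemma~\ref{lem:normal} gives
\begin{equation}\label{eq:H}
 \cH=\frac{L^2}{2\e^2I}+\tfrac12|p|^2+L^2W(y)+\e^2\cR,\qquad \cR\big|_{\e=0,\,L=0}=-\tfrac12\Pi_0(p),
\end{equation}
where $\cR$ is a quadratic form in $(p,L)$ with bounded coefficients. Equations \eqref{eq:lorentz} now follow from Lemma~\ref{lem:hamilton}.

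The map $\Phi$ displaces the base point by $-\e\bc+O(\e^2)$ and changes the vector $\bc\in\mathbb R^3$ by $O(\e)$. The other moves displace the base point by $O(\e^2)$. Hence $z=y+O(\e^2)$. The new angular velocity is $\omega'=\cH_L=L/(\e^2\bar w)+O(\e^2\rho)$, and the original one differs from it by $O(\e)(|\omega'|+|\dot y|)$. This proves \eqref{eq:physical}.

For a balanced body every move is the identity, and $E=T+\frac12\e^2I\omega^2$ for all $\e$. The Legendre transformation gives $p=T_{\dot x}$, $\nabla\cH=-\nabla T$ and $\cH_\theta=-T_\theta$, so \eqref{eq:hamilton} becomes \eqref{eq:exact}.
\end{proof}

\section{The drift of the charge}\label{sec:charge}

We now prove Theorem~\ref{thm:charge} and the two corollaries. Since $\cH$ is quadratic in the momenta, we may rescale and reverse time so that $\sigma=1$ and $t\ge0$. We write $L=\e^2\ell$.

\subsection{The upper bound}
Fix $C_0$ such that $|W|\le C_0s^2$, and consider the region
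\[
 \mathcal D=\big\{|p|+s|L|\le3+\sqrt{3+10C_0}\,\big\}.
\]

\begin{lemma}\label{lem:invariant}
For each $N$ there is a function $\widetilde\ell$ on $\mathcal D\cap\{|\ell|\ge1\}$ such that, uniformly in $\e$,
\[
 \widetilde\ell=\ell+O(|\ell|^{-1}),\qquad\frac{d\widetilde\ell}{dt}=O(|\ell|^{-N-1}).
\]
\end{lemma}

\begin{proof}
Let $\cS^m$ be the class of functions $F$ on this set such that $\p_\ell^jDF=O(|\ell|^{m-j})$ uniformly in $\e$, for each $j\ge0$ and each composition $D$ of the operators $\nabla,\p_\theta,\p_p$. Because $s|L|$ is bounded on $\mathcal D$, the functions $L$, $L^2W$ and $\cR$ belong to $\cS^0$, and the constant $\e^2$ belongs to $\cS^{-1}$.

Put $[F,G]=\e^2\{F,G\}$ and $\cK=\e^{-2}\cH=\cK_0+\cR$. Then $\dot F=[F,\cK]$, and $\cK_0$ is independent of $\theta$. From \eqref{eq:bracket} we obtain
\begin{equation}\label{eq:orders}
 [\cS^m,\cS^{m'}]\subset\cS^{m+m'-1},\qquad
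 [F,\cK_0]-\frac{\ell}{\bar w}F_\theta\in\cS^m\quad\text{for }F\in\cS^m .
\end{equation}
We calculate with formal series whose terms have orders $m$ tending to $-\infty$. If $\chi\in\cS^{-1}$, then by \eqref{eq:orders} the map
\[
 \Psi_\chi F=F+[F,\chi]+\tfrac12[[F,\chi],\chi]+\cdots
\]
is defined on such series and on $\cK_0$. It preserves brackets by the Jacobi identity, and its inverse is $\Psi_{-\chi}$.

Suppose that $\cK$ has been brought to the form $\cK_0+\mathcal N_j+\cR_j$, where $\mathcal N_j\in\cS^0$ is independent of $\theta$ and $\cR_j\in\cS^{-j}$. This holds for $j=0$. Choose $\chi\in\cS^{-j-1}$ with $(\ell/\bar w)\chi_\theta=\cR_j-\overline{\cR_j}$ modulo $\cS^{-j-1}$. By \eqref{eq:orders}, applying $\Psi_\chi$ gives $\cK_0+\mathcal N_j+\overline{\cR_j}$ modulo $\cS^{-j-1}$, which is the same form with $j+1$ in place of $j$.

Let $\Psi$ be the composition of $N+1$ such steps. Then $[\ell,\Psi\cK]=-(\cR_{N+1})_\theta\in\cS^{-N-1}$, and so $[\Psi^{-1}\ell,\cK]\in\cS^{-N-1}$. Also $\Psi^{-1}\ell-\ell\in\cS^{-1}$. Let $\widetilde\ell$ be the finite sum obtained from $\Psi^{-1}\ell$ by discarding the terms of order at most $-N-2$. By \eqref{eq:orders} the discarded terms contribute only $\cS^{-N-1}$ to the bracket with $\cK$.
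\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charge}(a)]
Choose $N\ge8/\delta$. Suppose the motion stays in $\mathcal D$ during $[0,t]$, and put $\ell_*=(1+t)^{1/N}$. By Lemma~\ref{lem:invariant}, the functions $\widetilde\ell$ and $\widetilde\ell^{\,2}$ differ from $\ell$ and $\ell^2$ by $O(1)$, and their time derivatives are $O(|\ell|^{-N})$. So on any subinterval where $|\ell|\ge\ell_*$, both $\ell$ and $\ell^2$ change by $O(1+t\ell_*^{-N})=O(1)$. Apply this before the first and after the last moment at which $|\ell|\le\ell_*$, or to all of $[0,t]$ if there is no such moment. We get
\[
 |\ell(t)-\ell(0)|+|\ell(t)^2-\ell(0)^2|\le C\ell_*^2\le C(1+t)^{\delta/4}.
\]
The energy $\cH=\e^2\ell^2/(2I)+h+\e^2\cR$ is conserved, so
\begin{equation}\label{eq:boot}
 |L(t)-L(0)|+|h(t)-h(0)|\le C\e^2(1+t)^{\delta/4}.
\end{equation}

If $1+t\le\e^{-4/\delta}$, the right side of \eqref{eq:boot} is at most $C\e$. Recall that $s=O(\e^{-1/2})$. For $\e$ below some $\e_\delta>0$ it follows that $s|L|\le2$ and $h\le\frac32+C_0$, and hence $|p|^2=2h-2L^2W\le3+10C_0$. The motion therefore cannot reach the boundary of $\mathcal D$ while $1+t\le\e^{-4/\delta}$, and \eqref{eq:boot} holds throughout this range.

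In the remaining cases, $1+t>\e^{-4/\delta}$ or $\e\ge\e_\delta$, it suffices to show that $L$ and $h$ are $O(\e^{-2})$. But $\cH=O(\e^{-2})$, so \eqref{eq:Hexact} gives $L=O(1)$ and $|p|^2=O(\e^{-2})$ at all times.
\end{proof}

\subsection{Optimality}
The idea is to corrugate the surface along a geodesic, in resonance with the rotation of the body.

\begin{proof}[Proof of Theorem~\ref{thm:charge}(b)]
In the variables $(y,u,p,\ell)$, Hamilton's equations for \eqref{eq:H} extend smoothly to $\e=0$, where they read
\begin{equation}\label{eq:limit}
 \dot y=p,\qquad D_tp=0,\qquad I\omega=\ell,\qquad\dot\ell=\tfrac12\p_\theta\Pi_0(p).
\end{equation}
Suppose \eqref{eq:false} holds. Fixing the initial data in these variables and letting $\e\to0$, we see that every solution of \eqref{eq:limit} with $|p|=1$ satisfies $|\ell(t)-\ell(0)|\le C\Lambda(t)$. We construct a surface where this fails.

Let $\kappa(t)$ be a function with $|\kappa|\le\frac12$, each of whose derivatives is bounded, and let $\lambda\in\{0,1\}$. Let $\Gamma(t)$ be a unit speed plane curve with curvature $\kappa$ and normal $\bn$, and let $\mathbf e$ be a unit normal to its plane. The map
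\[
 (t,r)\longmapsto\Gamma(t)+r\mathbf e+\lambda\kappa(t)(1-\cos r)\,\bn(t)
\]
has bounded derivatives of each positive order, and its metric is at least $\frac14dt^2+dr^2$. It is thus a surface in our sense. The curve $r=0$ is a geodesic, along which $A=\kappa\,\mathrm{diag}(1,\lambda)$ in the parallel frame $e_1=\dot\Gamma$, $e_2=Je_1$. Let $\theta$ be the angle from $e_1$ to $u$. Along this geodesic, \eqref{eq:Pi} and \eqref{eq:limit} give $\ell=I\dot\theta$ and
\begin{equation}\label{eq:pendulum}
 I\ddot\theta=\dot\kappa F_1(\theta)+\kappa^2F_2(\theta),
\end{equation}
where
\[
 F_1=\p_\theta\ip{\bd}{e_1},\qquad
 F_2=\tfrac12\p_\theta\big(\ip{\bc}{e_1}^2+\lambda\ip{\bc}{e_2}^2+\ip{Be_1}{e_1}\big).
\]
If $F_2$ vanishes identically for both values of $\lambda$, then $\bc=0$ and $B$ is scalar. Since the body is not a symmetric top, we may fix $\lambda$ so that $F_1\not\equiv0$ or $F_2\not\equiv0$. If $F_1\not\equiv0$, put $\varphi=-F_1'$. Otherwise let $\varphi\not\equiv0$ be a smooth periodic function supported where $F_2>0$; this set is nonempty because $F_2$ has mean zero.

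By the hypothesis on $\Lambda$, we can choose numbers $r_j\ge j+1$ so that $\Lambda\le r_j/j$ on $[0,r_j^{2j+3}]$. For small $\alpha_0>0$ define
\[
 \alpha(q)=\alpha_0\sum_{j\ge1}r_j^{-j}e^{-q/r_j},\qquad q\ge0 .
\]
This function is positive, decreasing and at most $\alpha_0$. It decays faster than every power, together with its derivatives, since $q^m|\alpha^{(i)}(q)|\le C_m\sum_jr_j^{m-j}<\infty$.

In terms of $q=I\dot\theta-\kappa F_1$, equation \eqref{eq:pendulum} becomes
\begin{equation}\label{eq:feedback}
 I\dot\theta=q+\kappa F_1,\qquad\dot q=-\kappa F_1'\dot\theta+\kappa^2F_2 .
\end{equation}
Substitute $\kappa=\alpha(q)\varphi(\theta)$, and solve the resulting autonomous system with $\theta(0)=0$, $q(0)=1$. In the first case above $\dot q=\alpha\varphi^2(\dot\theta+\alpha F_2)$, and in the second $\dot q=\alpha^2\varphi^2F_2$. In either case, if $\alpha_0$ is small and $q\ge\frac12$, then
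\[
 \frac q{2I}\le\dot\theta\le\frac{2q}I,\qquad\alpha(q)^2\psi(\theta)\le\dot q\le C,
\]
for a continuous periodic function $\psi\ge0$, $\psi\not\equiv0$. So the solution exists for all $t\ge0$, and $q$ is nondecreasing.

Now \emph{define} $\kappa(t)=\alpha(q(t))\varphi(\theta(t))$. Each derivative of $\kappa$ is a finite sum of products of powers of $q$, periodic functions of $\theta$, and at least one factor $\alpha^{(i)}(q)$. It is therefore bounded. Extend $\kappa$ to negative $t$ with a cutoff. For small $\alpha_0$ we obtain an admissible $\kappa$, and $\theta(t)$ solves \eqref{eq:pendulum} on the corresponding surface.

While $q\le r_j$, each revolution of $\theta$ takes time at most $4\pi I$ and increases $q$ by at least $\frac I{2r_j}\alpha(r_j)^2\int_0^{2\pi}\psi\,d\theta$. Since $\alpha(r_j)\ge\alpha_0e^{-1}r_j^{-j}$, the value $q=r_j$ is reached at a time $t_j\le Cr_j^{2j+2}$, with $C$ independent of $j$. For large $j$ this gives $\Lambda(t_j)\le r_j/j$, whereas $\ell(t_j)=r_j+O(1)$. Hence $|\ell(t_j)-\ell(0)|/\Lambda(t_j)\to\infty$.
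\end{proof}

\subsection{The path of the center of mass}

\begin{proof}[Proof of Corollary~\ref{cor:orbit}]
For $t\le\tau$, Theorem~\ref{thm:charge}(a) shows that $L$ and $h$ change by $O(\e^2)$. In particular $sL$ and $p$ stay bounded. Conservation of \eqref{eq:H} then gives $L^2-L_0^2=O(\e^4)$, so $(L^2-L_0^2)\nabla W=O(\e^3)$. Thus \eqref{eq:lorentz} becomes
\[
 \dot y=p+O(\e^2),\qquad D_tp=L_0KJp-L_0^2\nabla W+O(\e^2).
\]
The functions $L_0K$ and $L_0^2W$ are bounded in $C^2$ uniformly in $\e$, because $s|L_0|\le1$. Gronwall's inequality and \eqref{eq:physical} give the estimate.

For a symmetric top with $B=B_0\mathrm{Id}$ on the unit sphere, \eqref{eq:exact} reads $(1+\e^2B_0)D_t\dot x=LJ\dot x$. If $L=|\dot x|=1$, then $z$ and $\gamma$ trace circles whose geodesic curvatures differ by an amount of exact order $\e^2$. So the exponent is optimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:magnetic}]
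If $a_0=a_1=a_2=0$, then $W=O(\e)$, and deleting it changes $\gamma$ by $O(\e)$.

Otherwise take $p(0)=0$ and $L_0=1/s$. As $\e\to0$, the function $L_0^2W$ converges to a nonzero multiple of $H$ if $a_0\ne0$, and of $a_1H^2+a_2(H^2-K)$ if $a_0=0$. On a torus of revolution with principal curvatures $1$ and $\kappa$, these functions are $\frac12(1+\kappa)$ and $\frac14a_1(1+\kappa)^2+\frac14a_2(1-\kappa)^2$, so the limit is not constant. Start at a point where its gradient is nonzero. Then $\gamma$, and hence $z$, converges to a nonconstant curve. With $W$ deleted, the solution of \eqref{eq:closed} has constant speed $O(\e^2)$ and converges to a point.
\end{proof}

\section{A heuristic explanation of the appearance of mean curvature}\label{sec:heuristic}

This section is informal and is not used in the proofs. Up to a constant, the potential energy $L^2W$ equals $L^2/(2\e^2\bar w)$, the energy of a rotor with moment of inertia $\e^2\bar w$. The body is thus drawn toward the places where its effective moment of inertia is largest. Two special cases show why this moment depends on the place.

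\subsection*{Special case \#1: $\ip{\bc}{\bd}\ne0$}
A rapidly spinning body turns about its center of mass, so the foot of the axle runs around a small circle with velocity $-\e\omega J\bc$. The axle must stay normal to the surface, and so it sweeps out a narrow cone. The angular velocity vector is then $\omega(\bn+\e JAJ\bc)$. Seen from the body, all normal curvatures are sampled equally during a revolution, and the mean axis of rotation is $\bn-\e H\bc$. Since the axle is not a principal direction, this tilt changes the moment of inertia to first order, from $\e^2I$ to $\e^2(I+2\e\ip{\bc}{\bd}H)$. These are the first two terms of \eqref{eq:wbar}.

\subsection*{Special case \#2: $\bc=0$}
Holding the axle steady now requires a rotating torque. On a curved surface this torque comes with a tangential force, just as the gyroscopic torque does in \cite[Section~4]{CL}. The force makes the center vibrate with velocity $(L/I)AJ\bd$. By Kapitsa's principle \cite[\S30]{LL}, the effective potential energy is the mean kinetic energy of the vibration, namely
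\[
 \frac{L^2|\bd|^2}{4I^2}(\kappa_1^2+\kappa_2^2),
\]
where $\kappa_1,\kappa_2$ are the principal curvatures. This agrees with \eqref{eq:W}, since here $a_0=0$ and $a_1=a_2=-|\bd|^2$. Such a body is pushed toward the flatter parts of the surface.

\section{The equations of motion: the geodesic dumbbell}\label{sec:dumbbell}

We finish by proving Theorem~\ref{thm:dumbbell}. No change of variables is needed, because the leading terms of the Hamiltonian depend on $u$ and $\pi$ only through the spin.

Put $v=\dot x$ and $\xi=D_tu$. The particle labeled $r$ has velocity $Y(\e r)$, where $Y$ is the Jacobi field along the dumbbell with $Y(0)=v$ and $Y'(0)=\xi$. Write $\mathsf R=R(\cdot,u)u$. In a parallel frame the Jacobi equation gives
\[
 Y(r)=\big(1+O(r^2)\big)v+\big(r-\tfrac16r^3\mathsf R+O(r^4)\big)\xi .
\]
Since $m_1=0$, the form $2E=\int|Y(\e r)|^2d\mu(r)$ on $T_xM\oplus u^\perp$ has the matrix
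\[
 \begin{pmatrix}1+O(\e^2)&O(\e^3)\\O(\e^3)&\e^2m_2-\frac13\e^4m_4\mathsf R+O(\e^5)\end{pmatrix}.
\]
Inverting it, we obtain
\begin{equation}\label{eq:Hrod}
 \cH=\tfrac12|p|^2+\frac{|\pi|^2}{2\e^2m_2}+V+\e\cR,
\end{equation}
where $\cR$ is a quadratic form in $(p,\pi)$ depending smoothly on $(x,u,\e)$. If $\mu$ is symmetric, then $E$ is even in $\e$, and so $\cR=O(\e)$.

The motions are the critical points of $\int(\ip p{\dot x}+\ip\pi{D_tu}-\cH)\,dt$. Varying $p$ gives $\dot x=\cH_p$. Displace $x$ along $\eta$, carrying $u$, $p$ and $\pi$ by parallel transport. The term $\ip\pi{D_tu}$ varies by $\ip{R(\eta,\dot x)u}{\pi}=\ip{R_S\dot x}{\eta}$, and therefore
\[
 D_tp=R_S\dot x-\nabla\cH=R_S\dot x-\nabla V-\e\nabla\cR .
\]
This proves the first two equations of the theorem.

The remaining variations show that, in a parallel frame along $x(t)$, the pair $(u,\pi)$ obeys Hamilton's equations for \eqref{eq:Hrod} on the cotangent bundle of the unit sphere, with $x$ and $p$ as parameters. We consider the terms one at a time. The large term, proportional to $|\pi|^2$, generates motion along great circles, which preserves $S$. The term $\e\cR$ contributes $O(\e\rho^2)$ to $D_tS$, or $O(\e^2\rho^2)$ in the symmetric case.

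To treat $V$, give the skew operators the inner product $\ip S\Omega=-\frac12\tr(S\Omega)$. For fixed $\Omega$, the Hamiltonian $\ip S\Omega=\ip\pi{\Omega u}$ generates the rotation $\dot u=\Omega u$, $\dot\pi=\Omega\pi$, under which $\dot S=[\Omega,S]$. The map $S\mapsto R_S$ extends to a self-adjoint linear map on skew operators, and $V=\frac{m_4}{6m_2^2}\ip{R_S}S$. At each point, therefore, $V$ has the same differential as $\ip S\Omega$ with $\Omega=\frac{m_4}{3m_2^2}R_S$ held fixed. Its contribution to $D_tS$ is $\frac{m_4}{3m_2^2}[R_S,S]$, which completes the proof. \qed

\end{document}
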